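# Proving Two First-Order Clauses Undecidable and Classifying Clause Patterns Using Forbidden Words

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper is about the two-clause problem: given two clauses of first-order logic without equality, decide whether they have a common model. One clause is always satisfiable, and the problem for three clauses has been known to be undecidable since 1973. We show that the two-clause problem is undecidable, even for clauses $A\lor B$ and $\lnot C\lor\lnot D$. The proof translates an arbitrary finite set of Krom clauses into such a pair in polynomial time. It follows that function-free prenex sentences with two conjuncts form conservative reduction classes for the prefixes $\forall\exists\forall^*$ and $\forall^*\exists$, with the shortest possible clauses in each case. We also complete the classification of clause sets by their numbers of positive and negative literals.

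## Introduction

Clause sets are the input of most first-order theorem provers, and it is an old question how few clauses make their satisfiability undecidable. The question belongs to the classical decision problem (Börger, Grädel, and Gurevich 1997). Its answer tells us where the search for decision procedures for small clause sets has to stop.

Lewis and Goldfarb (1973) proved undecidability for function-free prenex sentences with three conjuncts. They needed five atoms for the prefix $\forall\exists\forall^*$ and six for $\forall^*\exists$. Goldfarb (1974) brought the number of atoms down to four. With function symbols, Schmidt-Schauß (1988) proved undecidability for two binary clauses together with two ground units. This was improved to three Horn clauses, namely a fact, a binary rule and a goal (Hanschke and Würtz 1993; Devienne et al. 1996). To our knowledge, the case of two clauses has remained unsettled, with or without function symbols.

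Two clauses can only be inconsistent if one is positive and the other negative. If one of them is a unit, unification decides the problem. So the first hard case is $A\lor B$, $\lnot C\lor\lnot D$. Here there is no separate fact to start a computation and no separate goal to end it.

A natural plan is to merge many binary clauses into two by giving each predicate its own argument places. There are two obstacles: i) the merged clauses have instances that mix unrelated clauses, and these create false refutations, and ii) a true refutation must fill all places that it is not using, although the merged clauses constrain those places too. The next example shows the first obstacle.

**Example 1.** The clauses $Q_1(y)\lor Q_3(y)$, $\ \lnot Q_1(x)\lor\lnot Q_2(f(x))$ and $\lnot Q_3(y)\lor\lnot Q_4(y)$ hold when $Q_1$ is always true and the other predicates are always false. Let place $i$ of $P$ represent $Q_i$, and let each $*$ be a new variable. Merging gives

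$$P(y,*,*,*)\lor P(*,*,y,*),\qquad \lnot P(x,*,y,*)\lor\lnot P(*,f(x),*,y).$$

These clauses are inconsistent, because the first implies $P(a,f(a),a,a)$ and the second implies its negation.

Like Lewis and Goldfarb (1973), we use one predicate symbol of large arity. Our control over the merged clauses comes from the direction in which each clause is used at each step of a refutation. These directions spell a word. We lay out the given clauses in a graph where every long word determines its walk, which removes obstacle ii). We then add argument places, called *traps*, that make unification fail on words that do not belong to the graph, which removes obstacle i). Folded graphs go back to Stallings (1983), and describing walks by finitely many forbidden words is standard in symbolic dynamics (Lind and Marcus 1995).

Our contributions are as follows.

- Every finite set of Krom clauses can be translated in polynomial time into an equisatisfiable pair $A\lor B$, $\lnot C\lor\lnot D$.
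- Two conjuncts give conservative reduction classes for both prefixes of Lewis and Goldfarb. The clause lengths are two and two for $\forall\exists\forall^*$, and two and three for $\forall^*\exists$. These lengths are optimal.
- For every fixed pattern of positive and negative literals, satisfiability is either decidable in polynomial time or undecidable, and we determine which.

## Preliminaries

We work without equality. Terms, atoms, literals and unifiers have their usual meaning. A *clause* is a non-empty disjunction of literals, read as universally closed. Repeated literals are allowed and counted. A *Krom clause* has at most two literals.

An *algebra* $\mathfrak A$ is a non-empty set with an interpretation of the function symbols, including the constants. A clause set has a *model on* $\mathfrak A$ if its predicate symbols can be interpreted over $\mathfrak A$ so that all clauses hold. An $\mathfrak A$-*atom* is an expression $P(\bar a)$, where $\bar a$ is a tuple of elements. An *instance* of a clause, or of a tuple of terms or atoms, is obtained by evaluating all its terms under one assignment in $\mathfrak A$. The algebra *separates* two terms if their values differ under every assignment.

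A *pure sentence* is a prenex sentence without function symbols or constants. A class of sentences is a *conservative reduction class* if some computable map sends every first-order sentence to a sentence of the class and leaves both its satisfiability and its finite satisfiability unchanged. Both problems are undecidable for such a class.

## The Two-Clause Fragment

**Definition 1.** A *binary pair* is a clause set $\{A\lor B,\ \lnot C\lor\lnot D\}$, where $A,B,C,D$ are atoms.

Binary pairs can already force infinite models.

**Example 2** (Aanderaa and Lewis 1973). The pair $P(x,y)\lor P(y,x)$, $\ \lnot P(x,y)\lor\lnot P(y,f(x))$ holds in the integers when $P$ is $\geq$ and $f$ is the successor function. It has no finite model.

The applications of our translation use the following published results.

- **(K1)** The pure sentences with prefix $\forall\exists\forall\forall$ whose matrix is a conjunction of Krom clauses form a conservative reduction class (Aanderaa and Lewis 1973; Aanderaa, Börger, and Lewis 1982).
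- **(K2)** Satisfiability is decidable for pure sentences with prefix $\exists^*\forall^*$ (see Börger, Grädel, and Gurevich 1997), and for pure Krom sentences with prefix $\exists^*\forall^*\exists^*$ (Maslov 1964).
- **(K3)** Satisfiability is decidable for pure sentences with a bounded number of atoms and a bounded number of universal quantifiers (see Lewis and Goldfarb 1973).
- **(K4)** Satisfiability is undecidable for clause sets $\{A,\ \lnot B\lor C,\ \lnot D\}$ with atoms $A,B,C,D$ (Hanschke and Würtz 1993; Devienne et al. 1996).
- **(K5)** Satisfiability is PSPACE-complete for Krom clause sets whose only function symbols are constants (Denenberg and Lewis 1984).

## The Implication Graph

This section recalls the refutation criterion on which our proofs rest. Let $K$ be a set of Krom clauses, with each unit $M$ written as $M\lor M$. Its *implication graph* on $\mathfrak A$ has the $\mathfrak A$-atoms and their negations as vertices. Each instance $M\lor M'$ of a clause gives arcs $\overline M\to M'$ and $\overline{M'}\to M$, where the bar denotes the complementary literal. The propositional criterion (Krom 1967; Aspvall, Plass, and Tarjan 1979) and compactness give:

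**Lemma 1.** *$K$ has no model on $\mathfrak A$ if and only if, for some $\mathfrak A$-atom $\alpha$, the implication graph has paths from $\alpha$ to $\lnot\alpha$ and from $\lnot\alpha$ to $\alpha$.*

For a binary pair we record paths by words over the *$\rho$-letters* $\rho,\rho^{-1}$ and the *$\sigma$-letters* $\sigma,\sigma^{-1}$. A word is *alternating* if the two kinds of letters alternate in it. The inverse $w^{-1}$ is obtained by reversing $w$ and inverting each letter. A *factor* is a contiguous subword.

**Definition 2 (Trace).** A *trace* with the alternating word $w_1\cdots w_n$ is a sequence $\alpha_0,\dots,\alpha_n$ of $\mathfrak A$-atoms in which $(\alpha_{k-1},\alpha_k)$ is an instance of $(A,B)$, $(B,A)$, $(C,D)$ or $(D,C)$ when $w_k$ is $\rho$, $\rho^{-1}$, $\sigma$ or $\sigma^{-1}$, respectively.

The reverse of a trace is a trace with the inverse word. In the implication graph of a binary pair, arcs that leave atoms come from $\lnot C\lor\lnot D$, and arcs that leave negated atoms come from $A\lor B$. So Lemma 1 yields:

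**Lemma 2.** *If a binary pair has no model on $\mathfrak A$, then there are two traces from some atom $\alpha$ to itself. The word of one begins and ends with a $\sigma$-letter, and the word of the other begins and ends with a $\rho$-letter.*

## The Reduction Procedure

Fix a finite set $K$ of Krom clauses and two terms $s,t$. We construct a binary pair that behaves like $K$ on every algebra that separates $s$ and $t$.

### Normal Form Translation Prog-Trans

We first turn unsatisfiability into reachability.

**Definition 3 (Program).** A *program* of width $d\geq2$ is a finite directed graph with distinct nodes *start* and *end*. Each arc has a *label* $(\bar l,\bar r)$, consisting of two $d$-tuples of terms. A *copy label* has the form $(\bar y,\bar y)$, where the variables in $\bar y$ are distinct. Arcs with any other label are *proper*.

A *run* on $\mathfrak A$ is a path from *start* to *end*, possibly with repetitions, with a $d$-tuple of elements at each position. For each arc taken, the tuples before and after it must form an instance of its label.

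The program is *normal* if:

1. no arc enters *start* or leaves *end*;
2. at most two arcs enter, and at most two leave, each node;
3. each proper arc joins two different nodes, and is the only arc leaving the first and the only arc entering the second.

We call the construction in the next proof *Prog-Trans*.

**Lemma 3.** *One can compute in polynomial time a normal program that, for every algebra $\mathfrak A$, has a run on $\mathfrak A$ if and only if $K$ has no model on $\mathfrak A$. Each term in its labels is a variable or an argument of an atom of $K$.*

*Proof.* Give all predicate symbols a common arity $m\geq1$ by filling the additional places with one new variable. This does not affect the existence of a model on $\mathfrak A$: in one direction ignore the new places, and in the other fix a value for the new variable.

Put $d=2m$, and let $\bar y$ be $m$ new variables. Besides *start* and *end*, take a node $(Q,\lambda,j)$ for each predicate symbol $Q$, each signed predicate symbol $\lambda$ and each $j\in\{1,2\}$. Add the following arcs for every $Q$.

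- For each implication $\lambda(\bar p)\to\mu(\bar q)$ given by a clause of $K$, and each $j$, add an arc from $(Q,\lambda,j)$ to $(Q,\mu,j)$ with label $((\bar y,\bar p),(\bar y,\bar q))$.
- Add arcs from *start* to $(Q,Q,1)$, from $(Q,\lnot Q,1)$ to $(Q,\lnot Q,2)$, and from $(Q,Q,2)$ to *end*, each with label $((\bar y,\bar y),(\bar y,\bar y))$.

A run stores a tuple $\bar a$ in its first $m$ places. It follows the implication graph from some $Q(\bar a)$ to $\lnot Q(\bar a)$, and then back to $Q(\bar a)$. So Lemma 1 gives the equivalence.

To make the program normal, replace every arc by a path of three arcs. The middle one keeps the label and the outer ones get copy labels. Then replace each original node by a directed path of copies of that node, joined by arcs with copy labels. Attach its incoming arcs to distinct copies, and its outgoing arcs to distinct later copies. The first copy of *start* and the last copy of *end* are the new *start* and *end*. These changes do not affect the existence of a run. ∎

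### Control Graphs

We next use graphs whose vertices are called *states* and whose directed edges have colour $\rho$ or $\sigma$. Each edge has a label, which places a $d$-tuple of terms at each of its two ends. The graph is *folded* if, for each colour, every state is the source of at most one edge of that colour and the target of at most one.

A *move* traverses an edge of colour $c$. It reads the letter $c$ if it follows the direction of the edge, and $c^{-1}$ otherwise. A loop gives two moves. A *walk* is a sequence of consecutive moves that reads an alternating word. In a folded graph, a move is determined by its letter and its origin, and also by its letter and its destination. Hence:

> **(F)** Two walks with the same word that are in the same state at some position are equal.

Let the program of Lemma 3 have $N\geq2$ nodes, and number them $N+1,\dots,2N$.

**Definition 4 (Control Graph).** The graph $H$ consists of the following parts.

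1. Each node $i$ has a *chain*. This is a path of $2i+3$ edges with alternating colours, beginning and ending with a $\rho$-edge. Its end states are the *entry* and the *exit* of $i$. Of its $i+2$ edges of colour $\rho$, the first and the last point towards the entry, and the others point towards the exit.
2. Each arc from $i$ to $j$ gives a $\sigma$-edge between the exit of $i$ and the entry of $j$. If the arc is proper with label $(\bar l,\bar r)$, the edge has $\bar l$ at the exit of $i$ and $\bar r$ at the entry of $j$.
3. A further state $h$ has a $\rho$-loop and is joined by a $\sigma$-edge to the entry of *start*. The exit of *end* has a $\sigma$-loop.

All edges that do not come from proper arcs have copy labels.

Since the program is normal, the $\sigma$-edges form disjoint paths, cycles and one isolated loop. We direct each path and cycle consistently. Every state meets exactly one $\rho$-edge, so $H$ is folded.

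A *crossing* is a walk along a whole chain. It is *forward* if it goes from the entry to the exit, and *backward* otherwise. A walk cannot turn round inside a chain. Therefore every walk extends to a sequence of crossings, in which successive crossings are connected in one of four ways:

- forward to forward, by the edge of an arc;
- backward to backward, by the edge of an arc;
- forward to backward, by the $\sigma$-loop at *end*;
- backward to forward, by going from *start* to $h$, taking the $\rho$-loop and returning.

The directions of the $\rho$-edges let us recover a long walk from its word. Put $L=8N+8$.

**Lemma 4.** *Every walk in $H$ of length at least $L$ contains a crossing. If a walk in $H$ contains a crossing, then no other walk in $H$ has the same word.*

*Proof.* Chains have at most $4N+3$ edges and connections have at most three. So a walk without a crossing has length at most $(4N+2)+3+(4N+2)<L$.

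For the second claim, ignore the $\sigma$-letters, and write $1$ for $\rho$ and $0$ for $\rho^{-1}$. A forward crossing of chain $i$ reads $01^i0$, and a backward crossing reads $10^i1$. Here $i\geq3$. Between the middle parts of two successive crossings, a walk reads $00$, $11$, $01$ or $1b0$ with $b\in\{0,1\}$, according to the four cases above.

It follows that the maximal blocks of three or more equal digits are exactly the middle parts of crossings. A factor $01^i0$ with $i\geq3$ can thus only be read by a forward crossing of chain $i$, and a factor $10^i1$ only by a backward one. If two walks have the same word and one contains a crossing, the other therefore contains the same crossing at the same positions. By (F), the walks are equal. ∎

### The Trap Technique

A word is *legal* if some walk in $H$ reads it. Factors and inverses of legal words are legal. We now describe the long legal words by a short list of forbidden factors.

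**Definition 5 (Critical Word).** An alternating word is *critical* if it begins with a $\sigma$-letter, has length at most $L+2$, is not legal, and becomes legal when its last letter is deleted.

Both $\sigma$ and $\sigma^{-1}$ are legal, so a critical word has at least two letters.

**Lemma 5.** *The critical words can be listed in polynomial time. An alternating word of length at least $L+2$ is legal if neither it nor its inverse has a critical factor.*

*Proof.* A walk has at most four options for its first move. After that it has a choice only within connections, and each connection offers at most two options. Chains have more than $2N$ edges, so a walk of length at most $L+2$ meets a bounded number of connections. Hence there are polynomially many such walks. Listing them gives the legal words of length at most $L+2$, and with them the critical words.

Now let $w$ be a factor of length $L+2$ of the given word. This length is even, so $w$ or $w^{-1}$ begins with a $\sigma$-letter. If that word were not legal, its shortest illegal prefix would be critical. So all factors of length $L+2$ are legal. Two successive such factors overlap in $L+1$ letters, and by Lemma 4 their walks agree on the overlap. These walks therefore combine into one walk that reads the whole word. ∎

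Each critical word receives a gadget that no trace can pass through.

**Definition 6 (Trap).** The *trap* of a critical word $w$ is a path on $|w|+1$ new states. Its edges are coloured and directed so that the walk from the first state to the last reads $w$. Its first edge has the tuple $(s,t,\dots,t)$ at both ends. Its last edge has $(y,\dots,y)$ at both ends, for a variable $y$. The remaining edges have copy labels.

Let $G$ be the disjoint union of $H$ and all traps. It is folded and has polynomial size. An edge of $G$ is *special* if it comes from a proper arc, or is the first or last edge of a trap. All other edges have copy labels.

Let $X$ be the set of variables that occur in $s$, in $t$ or in the label of a proper arc. We do not rename these variables apart. Each copy label, and the last edge of each trap, uses *private* variables, which lie outside $X$ and occur on no other edge. In particular, the labels of $\rho$-edges consist of private variables only.

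### The Clause Translation Pair-Trans

Take a predicate symbol $P$ with one *block* of $d$ argument places for each state of $G$. We write $\alpha[p]$ for the block of the atom $\alpha$ at the state $p$.

**Definition 7 (Pair-Trans).** The atoms $A,B,C,D$ have predicate symbol $P$.

1. For each $\rho$-edge from $p$ to $q$, let $A[p]$ and $B[q]$ be the tuples at its source end and its target end.
2. For each $\sigma$-edge from $p$ to $q$, let $C[p]$ and $D[q]$ be the tuples at its source end and its target end.
3. Fill all remaining places with distinct new variables.

The result of *Pair-Trans* is $\{A\lor B,\ \lnot C\lor\lnot D\}$.

No block is defined twice, because $G$ is folded. Different edges share no variables outside $X$, so the definition gives the following description of instances.

**Lemma 6.** *Let $\alpha,\beta$ be $\mathfrak A$-atoms with predicate symbol $P$.*

1. *$(\alpha,\beta)$ is an instance of $(A,B)$ if and only if, for every $\rho$-edge from $p$ to $q$, the pair $(\alpha[p],\beta[q])$ is an instance of its label.*
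2. *$(\alpha,\beta)$ is an instance of $(C,D)$ if and only if the same holds for every $\sigma$-edge, with one common assignment to $X$.*

*Consequently, if a trace $\alpha_0,\dots,\alpha_n$ and a walk through states $p_0,\dots,p_n$ of $G$ have the same word, then the tuples $\alpha_k[p_k]$ satisfy all labels along the walk.*

### Soundness and Completeness

We first show that the traps exclude false refutations.

**Lemma 7.** *Suppose that $\mathfrak A$ separates $s$ and $t$. If the pair has no model on $\mathfrak A$, then the program has a run on $\mathfrak A$.*

*Proof.* No trace has a critical word. Otherwise, apply Lemma 6 to the trace and the walk along the trap of that word. The first edge supplies an instance of $(s,t,\dots,t)$. The copy labels carry this tuple to the last edge, which forces all its entries to be equal. This contradicts separation.

Parts and reverses of traces are traces. So Lemma 5 shows that the word of every trace of length at least $L+2$ is legal.

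Take the two traces of Lemma 2. Let $u$ be the word that begins and ends with a $\sigma$-letter, and let $v$ be the other word. Put $w=(uv)^L$. The word

$$w\,u\,w^{-1}\,v\,w\,u\,w^{-1}$$

is alternating. It is the word of a trace $\alpha_0,\dots,\alpha_n$, obtained by concatenating the two traces and their reverses. Hence some walk $V$ in $H$ reads it. Let $p_0,\dots,p_n$ be the states of $V$.

By Lemma 4, only one walk $V_0$ in $H$ reads $w$, and it contains a crossing. Only the reverse of $V_0$ reads $w^{-1}$. So $V$ follows $V_0$, its reverse, $V_0$ and its reverse, in this order. In particular, $V$ has a forward crossing that is preceded by some backward crossing and followed by another.

Take the maximal sequence of successive forward crossings that contains this one. By the list of connections, it begins with the chain of *start*, follows arcs of the program, and finishes with the chain of *end*. By Lemma 6, the tuples $\alpha_k[p_k]$ satisfy the labels along it. They are constant along each chain, and so they form a run. ∎

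For the converse we must fill the blocks that the run does not use. Lemma 4 ensures that the constraints on these blocks do not interact.

**Lemma 8.** *If the program has a run on $\mathfrak A$, then the pair has no model on $\mathfrak A$.*

*Proof.* Let $W$ be the walk from $h$ to the exit of *end* that follows the run by forward crossings. Let its states be $q_0,\dots,q_n$ and its word be $w_1\cdots w_n$. Here $w_1$ is a $\sigma$-letter and $w_n$ is a $\rho$-letter.

The run gives tuples $\bar a_0,\dots,\bar a_n$ that satisfy the labels along $W$. If move $k$ comes from a proper arc, let $\theta_k$ be an assignment to $X$ that witnesses this. Choose the other assignments among $\theta_1,\dots,\theta_{n+1}$ arbitrarily.

*Step 1: the constraints.* A *cell* is a pair $(k,p)$, where $0\leq k\leq n$ and $p$ is a state of $G$. Cells are joined by *links*, which come in layers.

- Layer $0$ has a link between $(0,p)$ and $(0,p')$ for each $\rho$-edge from $p$ to $p'$.
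- For $1\leq k\leq n$, layer $k$ has a link between $(k-1,p)$ and $(k,p')$ for each move from $p$ to $p'$ that reads $w_k$.
- Layer $n+1$ has a link between $(n,p)$ and $(n,p')$ for each $\sigma$-edge from $p$ to $p'$.

Each link lies *over* an edge of $G$ and has its colour. The layers alternate in colour, and each layer has exactly one link over each edge of its colour. A cell $(k,p)$ meets only layers $k$ and $k+1$. Hence it has at most one link over any edge that is not a loop.

We will put a $d$-tuple of elements in each cell so that every link satisfies the label of its edge, with $X$ assigned by $\theta_k$ in layer $k\geq1$. Suppose this is done, and let $\alpha_k$ be the atom whose block at $p$ is the tuple in $(k,p)$.

By Lemma 6, the atoms $\alpha_0,\dots,\alpha_n$ form a trace with word $w_1\cdots w_n$. Moreover, $\alpha_0\lor\alpha_0$ and $\lnot\alpha_n\lor\lnot\alpha_n$ are instances of the two clauses. In a model, $\alpha_0$ would be true, $\alpha_1$ false, $\alpha_2$ true, and so on. Since $w_n$ is a $\rho$-letter, $\alpha_n$ would be true, a contradiction. It remains to fill the cells, which we do for each connected component separately.

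*Step 2: the active component.* Call the cells $(k,q_k)$ *active*. As $G$ is folded, the only links that they meet in layers $1,\dots,n$ are those given by the moves of $W$. In layers $0$ and $n+1$ they meet only the links over the two loops. So the active cells form a component. We put $\bar a_k$ in $(k,q_k)$, which satisfies all its links.

*Step 3: comparison with $W$.* Consider a path of links with alternating colours through cells $(k_0,p_0),\dots,(k_m,p_m)$. It lies over a walk $V$ in $G$ with states $p_0,\dots,p_m$.

We claim that $H$ has a walk with the same word as $V$ and with states $q_{k_0},\dots,q_{k_m}$. Indeed, a link in layer $k$ with $1\leq k\leq n$ reads $w_k$ when the first coordinate increases, and $w_k^{-1}$ when it decreases. We match it by move $k$ of $W$ or by the reverse of that move. We match a link in layer $0$ or $n+1$ by the loop at $q_0$ or $q_n$, which can read either letter of its colour.

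The claim has two consequences.

(a) $V$ does not run through a whole trap, because the word of $V$ is legal.

(b) If $V$ is a crossing, then Lemma 4 gives $p_j=q_{k_j}$ for all $j$, so the cells of the path are active.

*Step 4: the other components.* If a component has no link over a special edge, put one arbitrary tuple in all its cells.

Now take a component that is not active and has a link over a special edge $e$. If $e$ belongs to a trap, let $\Pi$ be that trap. If $e$ comes from a proper arc from $i$ to $j$, let $\Pi$ be the path formed by the chain of $i$, the edge $e$ and the chain of $j$. The states of a trap meet only edges of that trap. In the second case, normality implies that all states of $\Pi$ except its two end states meet only edges of $\Pi$.

Start at the link over $e$ and follow links in both directions for as long as they stay over $\Pi$. A cell has at most one link over each edge of $\Pi$, so we move along $\Pi$ without turning back. In the second case, (b) shows that we reach neither end state of $\Pi$. Thus in both cases the whole component is a path that lies over a subpath of $\Pi$, with one link over each edge.

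By (a), this subpath does not contain both the first and the last edge of a trap. So the component has exactly one link over a special edge. Fill the two cells of this link with an instance of its label, using the assignment to $X$ that its layer prescribes. Then copy the two tuples outwards along the path. This satisfies all links of the component. ∎

Lemmas 3, 7 and 8 together give our first main result.

**Theorem 1.** *Given a finite set $K$ of Krom clauses and terms $s,t$, one can compute in polynomial time a binary pair $\{A\lor B,\ \lnot C\lor\lnot D\}$ over one predicate symbol with the following properties.*

1. *All arguments of $A$ and $B$ are variables. Each argument of $C$ and $D$ is a variable, one of $s,t$, or an argument of an atom of $K$.*
2. *If the pair has a model on an algebra, then so does $K$.*
3. *If $K$ has a model on an algebra that separates $s$ and $t$, then so does the pair.*

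Take two new constants for $s$ and $t$. The Herbrand algebra separates them, so the pair is satisfiable exactly when $K$ is. With (K4) and (K5), we obtain:

**Corollary 1.** *Satisfiability of binary pairs is undecidable. If constants are the only function symbols, it is PSPACE-complete.*

## Classifying Prefixes and Clause Patterns

We now apply Theorem 1 to pure sentences, and then to clause sets with a prescribed pattern of signs.

### Pure Sentences with Two Conjuncts

The variables in $X$ were not renamed apart, so the translation needs no additional existential quantifier. This gives our second main result.

**Theorem 2.** *The pure sentences*

$$\forall x\,\exists z\,\forall\bar y\ \big((A\lor B)\land(\lnot C\lor\lnot D)\big)$$

*with one predicate symbol form a conservative reduction class. This remains true when $z$ does not occur in $A$ or $B$.*

*Proof.* By (K1), it suffices to reduce a pure Krom sentence $\varphi$ with prefix $\forall x\exists z\forall y_1\forall y_2$. Skolemise $z$ as $f(x)$ to obtain a clause set $K$. Apply Theorem 1 with $s=x$ and $t=f(x)$. The only argument of the resulting pair that is not a variable is $f(x)$, and it does not occur in $A$ or $B$. So the pair is the Skolem form of a sentence $\psi$ of the stated shape.

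If $\psi$ has a model with universe $U$, then the pair has a model on some algebra $(U,f)$. By Theorem 1, so does $K$. Hence $\varphi$ has a model with universe $U$.

Conversely, let $\varphi$ have a model with universe $U$ and Skolem function $f$. On $U\times\{0,1\}$, define $f'(a,i)=(f(a),1-i)$, and interpret the predicate symbols through the first coordinate. As there is no equality, this is a model of $K$. Its algebra separates $x$ and $f(x)$. By Theorem 1, $\psi$ has a model with universe $U\times\{0,1\}$. Both directions preserve finiteness. ∎

For the prefix $\forall^*\exists$, binary clauses are decidable by (K2). One more literal suffices for undecidability.

**Theorem 3.** *The pure sentences*

$$\forall\bar x\,\exists z\ \big((A\lor B)\land(\lnot C\lor\lnot D\lor\lnot E)\big)$$

*with one predicate symbol form a conservative reduction class.*

*Proof.* Take $\psi$ as in Theorem 2, with predicate symbol $P$ and with $z$ absent from $A$ and $B$. Let $P'$ have two more places than $P$. For an atom $F=P(\bar p)$, write $F\langle u,v\rangle$ for $P'(\bar p,u,v)$. Obtain $C',D'$ from $C,D$ by replacing $z$ with a new variable $x'$. With further new variables $y_0,u_1,v_1,u_2,v_2$, let $\chi$ have the matrix

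$$\big(A\langle y_0,z\rangle\lor B\langle y_0,z\rangle\big)\land\big(\lnot C'\langle u_1,v_1\rangle\lor\lnot D'\langle u_2,v_2\rangle\lor\lnot P'(x,\dots,x,x')\big).$$

The prefix of $\chi$ quantifies all variables other than $z$ universally, and then $z$ existentially. We show that $\psi$ and $\chi$ have models over the same universes.

Given a model of $\psi$ with Skolem function $f$, let $P'(\bar a,b,c)$ hold if and only if $P(\bar a)$ holds and $c=f(b)$. The choice $z=f(y_0)$ satisfies the first conjunct of $\chi$. If $P'(x,\dots,x,x')$ holds, then $x'=f(x)$, so $C'$ or $D'$ is false. This gives the second conjunct.

Given a model of $\chi$, let $f(a)$ be a witness for $z$ when all universal variables have the value $a$. Under this assignment, both atoms of the first conjunct become $P'(a,\dots,a,f(a))$. So this atom holds for every $a$.

Let $P(\bar a)$ hold if and only if $P'(\bar a,b,c)$ holds for some $b,c$. The first conjunct of $\chi$ gives $A\lor B$. Suppose that $C$ and $D$ both hold under an assignment with $z=f(x)$. Put $x'=f(x)$, and choose $u_1,v_1,u_2,v_2$ as witnesses for $C$ and $D$. Then the second conjunct of $\chi$ is false. That conjunct does not contain $z$, so this is a contradiction. Hence $\psi$ holds. ∎

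The two theorems determine the decidable prefixes whenever clauses of length three are allowed.

**Corollary 2.** *Let $m\geq2$ and $k\geq3$, and let $\mathcal P$ be a set of prefixes that is closed under deleting quantifiers. Consider the pure sentences with prefix in $\mathcal P$ whose matrix is a conjunction of at most $m$ clauses, each with at most $k$ literals. They form a conservative reduction class if $\forall\exists\forall^*\subseteq\mathcal P$ or $\forall^*\exists\subseteq\mathcal P$. Otherwise their satisfiability is decidable.*

*Proof.* The first claim follows from Theorems 2 and 3. In the other case there is an $n$ such that neither $\forall\exists\forall^n$ nor $\forall^n\exists$ is in $\mathcal P$. If a prefix in $\mathcal P$ has an $\exists$ after a $\forall$, then it has fewer than $n$ universal quantifiers on either side of that $\exists$. So each prefix in $\mathcal P$ belongs to $\exists^*\forall^*$ or has fewer than $2n$ universal quantifiers. Now apply (K2) and (K3). ∎

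### Restricted Sign Patterns

We return to clauses with arbitrary function symbols.

**Definition 8 (Pattern).** A *pattern* is a finite list of pairs $(p_i,n_i)\neq(0,0)$ of natural numbers. A list of clauses has this pattern if it has one clause for each entry, and its $i$-th clause has $p_i$ positive and $n_i$ negative literals. An entry is *positive* if $n_i=0$, *negative* if $p_i=0$, and *mixed* otherwise.

Binary pairs are the one minimal undecidable pattern that (K4) leaves out. This is our last main result.

**Theorem 4.** *Satisfiability of clause lists with a fixed pattern is undecidable if the pattern contains*

1. *a positive, a negative and a mixed entry, or*
2. *a positive entry with $p_i\geq2$ and a negative entry with $n_j\geq2$.*

*For every other pattern it is decidable in polynomial time.*

*Proof.* Use (K4) in case 1 and Corollary 1 in case 2. Lengthen the clauses as needed by repeating literals. Fill the remaining entries with clauses in which each literal has its own new predicate symbol. This does not change satisfiability.

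Suppose that neither case applies. If there is no positive entry, making all atoms false gives a model. If there is no negative entry, making all atoms true gives a model.

Otherwise there is no mixed entry and, after exchanging the signs if necessary, all positive clauses are units. Their ground instances form their least Herbrand model. So the list is unsatisfiable exactly when the atoms of some negative clause unify simultaneously with variable-disjoint copies of positive units. For a fixed pattern there are boundedly many such choices, and each is tested in polynomial time. ∎

In particular, two clauses are decidable when one of them is a unit. Together with (K2), this shows that the clause lengths in Theorems 2 and 3 cannot be lowered. The number of clauses cannot be lowered either, since a single clause is always satisfiable.

## Conclusion and Future Work

We have shown that satisfiability is undecidable for two first-order clauses with two literals each. The translations *Prog-Trans* and *Pair-Trans* compress any finite set of Krom clauses into such a pair. They give conservative reduction classes with two conjuncts for $\forall\exists\forall^*$ and $\forall^*\exists$, and they complete the classification of sign patterns.

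Corollary 2 does not cover clause length two. There Theorem 2 and (K2) settle $\forall\exists\forall^*$ and $\exists^*\forall^*\exists^*$, but we do not know whether two binary conjuncts are decidable under the prefix $\forall^*\exists\forall$. With that prefix, the Skolem term contains all universal variables but one, so the unused blocks can no longer be filled independently as in Lemma 8.

## References

Aanderaa, S. O.; Börger, E.; and Lewis, H. R. 1982. Conservative reduction classes of Krom formulas. *Journal of Symbolic Logic* 47(1):110–130.

Aanderaa, S. O., and Lewis, H. R. 1973. Prefix classes of Krom formulas. *Journal of Symbolic Logic* 38(4):628–642.

Aspvall, B.; Plass, M. F.; and Tarjan, R. E. 1979. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Information Processing Letters* 8(3):121–123.

Börger, E.; Grädel, E.; and Gurevich, Y. 1997. *The Classical Decision Problem*. Springer.

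Denenberg, L., and Lewis, H. R. 1984. The complexity of the satisfiability problem for Krom formulas. *Theoretical Computer Science* 30:319–341.

Devienne, P.; Lebègue, P.; Parrain, A.; Routier, J.-C.; and Würtz, J. 1996. Smallest Horn clause programs. *Journal of Logic Programming* 27(3):227–267.

Goldfarb, W. D. 1974. *On Decision Problems for Quantification Theory*. Ph.D. dissertation, Harvard University.

Hanschke, P., and Würtz, J. 1993. Satisfiability of the smallest binary program. *Information Processing Letters* 45(5):237–241.

Krom, M. R. 1967. The decision problem for a class of first-order formulas in which all disjunctions are binary. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik* 13:15–20.

Lewis, H. R., and Goldfarb, W. D. 1973. The decision problem for formulas with a small number of atomic subformulas. *Journal of Symbolic Logic* 38(3):471–480.

Lind, D., and Marcus, B. 1995. *An Introduction to Symbolic Dynamics and Coding*. Cambridge University Press.

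Maslov, S. Ju. 1964. An inverse method of establishing deducibility in the classical predicate calculus. *Soviet Mathematics Doklady* 5:1420–1424.

Schmidt-Schauß, M. 1988. Implication of clauses is undecidable. *Theoretical Computer Science* 59:287–296.

Stallings, J. R. 1983. Topology of finite graphs. *Inventiones Mathematicae* 71:551–565.
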